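\documentclass[a4paper,leqno]{article}
\usepackage[a4paper,centering,vscale=0.77,hscale=0.77]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\df}{\mathrm{d}}
\newcommand{\im}{\mathrm{i}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\one}{\mathbf{1}}
\numberwithin{equation}{section}

\begin{document}

\title{The sharp growth of a multiplicative noise that prevents blow-up for the nonlinear Schr\"odinger equation in regular Sobolev spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
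\maketitle

\begin{abstract}
We study the focusing or defocusing Schr\"odinger equation on $\T^d$ with nonlinearity $|u|^{2\sigma}u$ and It\^o noise $f(u)u\,\df W$. Let $r>\frac d2$, $s_c=\frac d2-\frac1\sigma$ and $N=\|u\|_{H^r}^{1/(r-s_c)}$. We prove that all solutions are global if $f(u)^2\ge C_0N^2/\log\log N$ for large $N$. For $f(u)=a(1+\|u\|_{H^r})^b$ this lowers the known sufficient exponent from $b=\sigma$ to $b=1/(r-s_c)$, and it allows every $a\ne0$. The criterion is sharp, iterated logarithm included: for $d=1$ and $\sigma$ slightly larger than $2$, blow-up occurs when $C_0$ is replaced by a small constant. If the noise is also active on bounded sets, all solutions tend to zero and the invariant measure is unique.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns the nonlinear Schr\"odinger (NLS) equation on $\T^d=(\R/2\pi\mathbb Z)^d$ with a nonlinear multiplicative noise,
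\begin{equation}\label{NLS}
\begin{cases}
\df u+\big[\im\Delta u+\im\alpha|u|^{2\sigma}u\big]\df t=f(u)\,u\,\df W,\\
u(0)=u^0 .
\end{cases}
\end{equation}
Here $W$ is a real Brownian motion, the noise is of It\^o type, and $f$ is a scalar functional of $u(t,\cdot)$. The values $\alpha=1$ and $\alpha=-1$ give the focusing and the defocusing equation.

Brze\'zniak, Ferrario, Maurelli and Zanella \cite{BFMZ} proved that, for $\sigma\in\mathbb N$ and $s>\frac d2$, every datum in $H^s(\T^d)$ generates a global solution if $f$ is large enough. We ask how large $f$ has to be. Fix $r\in(\frac d2,s]$, let $s_c=\frac d2-\frac1\sigma$ be the scaling-critical index, and attach to $u$ the frequency $N=\|u\|_{H^r}^{1/(r-s_c)}$. For real $\alpha$ and real $f$, our first result is that there is no blow-up if
\begin{equation}\label{intro}
f(u)^2\ \ge\ C_0\,\frac{N^2}{\log\log N}\qquad\text{for large }N .
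\end{equation}
Our second result is that this is false in general when $C_0$ is small.

We first recall the background.

\subsection{Existence of global solutions}

For $f=0$ the equation is locally well posed in $H^s$, $s>\frac d2$, and a solution continues as long as $\int\|u\|_{L^\infty}^{2\sigma}\df t$ is finite; see \cite{Caz}. The focusing equation has solutions that blow up when $\sigma d\ge2$. For $\sigma d$ slightly larger than $2$, Merle, Rapha\"el and Szeftel \cite{MRS} found an open set of data in $H^1(\R^d)$ with self-similar blow-up. Bahri, Martel and Rapha\"el \cite{BMR} constructed the profile, and Li \cite{Li1,Li2,Li3} proved that it is asymptotically stable. The defocusing equation can also blow up at energy-supercritical powers \cite{MRRS}, and on $\T^{12}$ it can do so for an open set of data \cite{OAI}.

\subsection{No blow-up by noise}

A conservative linear noise can favour blow-up \cite{dBD}. A large non-conservative linear noise prevents it with high probability; see Barbu, R\"ockner and Zhang \cite{BRZ}, and Spitz, Zhang and Zhao \cite{SZZ} for the critical powers. Statements with probability one come from superlinear noise. They were obtained for ordinary differential equations in \cite{AMR} and for fluid and transport models in \cite{RTW,TW,BMX,Bag,BZZ}. These works use a Lyapunov function, so the noise has to dominate, at every large state, a bound for the growth rate of a norm.

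The closest result to ours is the main theorem of \cite{BFMZ}, which is proved in the same way. It allows a general coefficient $\phi(u)$, and all its examples have the form $f(u)u$. For these, its hypothesis (H5) reads
\begin{equation}\label{H5}
\tfrac12\Re\big(f(u)^2\big)\ \ge\ |\alpha|K\|u\|_{L^\infty}^{2\sigma}-B\qquad\text{outside a ball of }H^s,
\end{equation}
with $K$ as in \eqref{Moser} below. Take $f(u)=a(1+\|u\|_{H^r})^b$, as in \cite[Section 2.4]{BFMZ}. Testing \eqref{H5} on constant functions shows that it needs $b\ge\sigma$, with $|a|$ large if $b=\sigma$.

\subsection{Long-time behaviour of the solution}

Under a stronger form of \eqref{H5}, it is shown in \cite{BFMZ} that solutions decay exponentially and that $\delta_0$ is the only invariant measure. We obtain almost sure decay, uniqueness of the invariant measure, and a scattering statement for noise of the size \eqref{intro}.

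\subsection{Main results}

For $f(u)=a(1+\|u\|_{H^r})^b$, condition \eqref{intro} holds for every $a\neq0$ as soon as
\[
b\ \ge\ \frac1{r-s_c}=\frac{\sigma}{1+\sigma(r-\frac d2)} .
\]
This exponent is smaller than $\sigma$ and stays bounded as $\sigma\to\infty$. In particular, the single choice $b=1/(r-\frac d2)$ prevents blow-up for all $\sigma\in\mathbb N$ and all real $\alpha$.

Under \eqref{intro} the It\^o correction may be negligible compared with the rate $N^2$ of a self-similar collapse. Our proof therefore uses rare fluctuations of the noise, and it has three ingredients. First, the nonlinearity does not increase the local mass, so a scale-invariant Morrey norm can grow only through the mass flux. Second, once this norm is controlled, a scale-invariant Besov norm grows sublinearly. It follows that a drop of the amplitude along a prescribed path of finite energy drives the solution into the small data regime. Third, the noise follows such a path at its $n$-th attempt with probability at least $c/n$, and so it does eventually.

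The exponential rescaling that we use is the one of \cite{BRZ}, with a coefficient depending on the solution. A similar Morrey norm appears in the work of Merle and Rapha\"el \cite{MR} on radial blow-up. The Borel--Cantelli balance behind the iterated logarithm is the one familiar from simulated annealing \cite{Haj}.

The results have the following limits. Conditions \eqref{intro} and \eqref{H5} do not imply each other, because $N$ can exceed $\|u\|_{L^\infty}^\sigma$ when $u$ oscillates. For $f=a(1+\|u\|_{L^\infty})^b$ we show that $b\ge\sigma$ is necessary in general, but we do not decide whether $b=\sigma$ with small $a$ suffices. Sufficiency of \eqref{intro} is proved in every dimension and for every integer power. Sharpness is proved for $d=1$, $r\le1$ and $\sigma$ slightly above $2$, where the stability theorem of Li is available.

Section \ref{S2} contains the assumptions and the statements. Global existence is proved in Section \ref{S3} and the ergodic results in Section \ref{S4}. Section \ref{S5} proves blow-up for weaker noise, using a deterministic lemma from Appendix \ref{app}.

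\section{Mathematical setting, assumptions and main results}\label{S2}

We write $H^\varrho=H^\varrho(\T^d)$ and $\|u\|_\varrho^2=\sum_k\langle k\rangle^{2\varrho}|\widehat u(k)|^2$, so that $\|u\|_0$ is the $L^2$-norm. Throughout the paper
\begin{equation}\label{standing}
\tfrac d2<r\le s,\qquad\text{and either }\sigma\in\mathbb N\text{ or }2\sigma>\lceil s\rceil .
\end{equation}
We set
\[
s_c=\frac d2-\frac1\sigma,\qquad \nu=r-s_c>\frac1\sigma,\qquad \beta=2\sigma-\frac2\nu>0,\qquad
\Psi(x)=\frac{x^2}{\log\log(e^e+x)} .
\]
The function $\Psi$ is increasing on $[0,\infty)$.

\subsection{The linear and the nonlinear operator}

Let $A=-\Delta$ and $F(u)=|u|^{2\sigma}u$. The group $e^{\im tA}$ is unitary on each $H^\varrho$. By \eqref{standing}, $F$ is of class $C^{\lceil s\rceil+1}$ on $\mathbb C\simeq\R^2$. The classical composition estimates \cite[Chapter 5]{RS} and homogeneity show that $F$ is Lipschitz on bounded subsets of $H^s$, and that
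\begin{equation}\label{Moser}
\|F(u)\|_\varrho\le K\|u\|_{L^\infty}^{2\sigma}\|u\|_\varrho,\qquad \varrho\in\{r,s\},\quad K=K(d,\sigma,\varrho).
\end{equation}

\subsection{The stochastic forcing term}

Fix $\kappa\in(0,1)$ and put
\[
D(u)=(1-\kappa)[\Re f(u)]^2-[\Im f(u)]^2 .
\]
Our assumptions are the following. The constant $C_0$ is the one given by Theorem \ref{T1}.
\begin{itemize}
\item[\textbf{(A1)}] $W$ is a real Brownian motion on a filtered probability space satisfying the usual conditions.
\item[\textbf{(A2)}] $f:H^s\to\mathbb C$ is Lipschitz on bounded sets.
\item[\textbf{(A3)}] There is $B\in\R$ such that $D(u)\ge C_0\Psi(\|u\|_r^{1/\nu})-B$ for all $u\in H^s$.
\end{itemize}
For the long-time behaviour the noise must also act on bounded sets, but it may be arbitrarily weak there.
\begin{itemize}
\item[\textbf{(A3')}] (A3) holds, and there is $c>0$ such that $D(u)\ge c\,\Psi(\|u\|_r^{1/\nu})$ for all $u\in H^s$.
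\end{itemize}

Under (A1) and (A2), the process $e^{-\im tA}u(t)$ solves a stochastic differential equation in $H^s$ whose coefficients are Lipschitz on bounded sets. By truncation (see \cite[Chapter 7]{DPZ}), each $u^0\in H^s$ generates a unique maximal strong solution of \eqref{NLS}, with paths in $C([0,\zeta);H^s)$. Moreover $\limsup_{t\uparrow\zeta}\|u(t)\|_s=\infty$ on $\{\zeta<\infty\}$.

\subsection{Examples of noise forcing term}

The coefficient
\begin{equation}\label{ex1}
f(u)=a(1+\|u\|_r)^b,\qquad a\in\mathbb C,\quad|\Im a|<|\Re a|,\quad b\ge1/\nu,
\end{equation}
satisfies (A2) and (A3') for small $\kappa$, whatever the values of $C_0$ and $|a|$. The smaller coefficient
\begin{equation}\label{ex2}
f(u)=a\,\Psi\big((1+\|u\|_r)^{1/\nu}\big)^{1/2},\qquad a>0,
\end{equation}
satisfies them with $\kappa=\frac12$ when $a^2\ge2C_0$. In both cases $\inf D>0$.

\subsection{Statement of the main results}

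\begin{theorem}\label{T1}
Assume \eqref{standing} and $\Im\alpha\le0$. There is $C_0=C_0(d,\sigma,r,\alpha,\kappa)$ such that, under (A1)--(A3), every $u^0\in H^s$ generates a unique global strong solution of \eqref{NLS}, with paths in $C([0,\infty);H^s)$ almost surely.
\end{theorem}

\begin{theorem}\label{T2}
In the setting of Theorem \ref{T1}, assume (A3'). Then, for every $u^0\in H^s$, almost surely
\[
\int_0^\infty\|u(t)\|_{L^\infty}^{2\sigma}\df t<\infty\qquad\text{and}\qquad\lim_{t\to\infty}\|u(t)\|_s=0 .
\]
The only invariant probability measure is $\delta_0$. Moreover $\limsup_{t\to\infty}t^{-1}\log\|u(t)\|_s\le-\frac12\inf D$ almost surely.
\end{theorem}

\begin{theorem}\label{T3}
Let $d=1$, $\alpha=1$ and $\frac12<r\le s=1$. There is $\sigma_*>2$ such that for each $\sigma\in(2,\sigma_*)$ there is $c_0>0$ with the following property. Assume (A1), (A2) and, for some $B\ge0$,
\begin{equation}\label{weak}
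|f(u)|^2\le c_0\,\Psi\big(\|u\|_r^{1/\nu}+\|u\|_{L^\infty}^\sigma\big)+B\qquad\forall\,u\in H^1 .
\end{equation}
Then for every $\varepsilon>0$ there is $u^0\in C^\infty(\T)$ such that $\Prob(\zeta<\varepsilon)>1-\varepsilon$.
\end{theorem}

The next statement follows at once from Theorems \ref{T1} and \ref{T3}.

\begin{corollary}
Let $d,\alpha,r,s,\sigma$ be as in Theorem \ref{T3}, and let $a>0$.
\begin{itemize}
\item[(i)] For $f(u)=a(1+\|u\|_r)^b$, all solutions are almost surely global if and only if $b\ge1/(r-s_c)$.
\item[(ii)] For the coefficient \eqref{ex2}, all solutions are almost surely global if $a$ is large, and this fails if $a$ is small.
\item[(iii)] For $f(u)=a(1+\|u\|_{L^\infty})^b$ with $b<\sigma$, some solutions blow up with positive probability.
\end{itemize}
\end{corollary}

\begin{remark}
The condition $\Im\alpha\le0$ is necessary, for every $d$ and $\sigma$. Let $\Im\alpha>0$, take \eqref{ex1} with real $a$ and $b=1/\nu<\sigma$, and let $u^0$ be constant in space. The solution stays constant in space, and
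\[
\df|u|^{-1}=|u|^{-1}\big[(f^2-\Im\alpha\,|u|^{2\sigma})\,\df t-f\,\df W\big].
\]
The drift is at most $-1$ while $|u|$ exceeds a large constant $u_*$. By optional stopping, the solution explodes with probability at least $1-u_*/|u^0|$.
\end{remark}

\section{Existence of global strong solutions}\label{S3}

In this section and the next, $\Im\alpha\le0$ and $u^0\ne0$. The letter $C$ and the sign $\lesssim$ refer to deterministic constants that depend only on $d,\sigma,r,\alpha,\kappa$.

\subsection{The rescaled equation}

For $t<\zeta$ let
\begin{equation}\label{Z}
Z(t)=\int_0^tf(u)\,\df W-\frac12\int_0^tf(u)^2\,\df t',\qquad X=\Re Z,\qquad v=e^{-Z}u .
\end{equation}
The It\^o product rule, applied to $e^{-Z}e^{-\im tA}u$, gives the random equation
\begin{equation}\label{eqv}
\partial_tv=\im Av-\im\alpha e^{2\sigma X}F(v),\qquad v(0)=u^0 .
\end{equation}
We use three clocks:
\[
\Theta(t)=\int_0^t\|u\|_{L^\infty}^{2\sigma}\df t',\qquad
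\theta(t)=\int_0^t\|u\|_r^{2/\nu}\df t',\qquad
\tau(t)=\int_0^t[\Re f(u)]^2\df t' .
\]
By \eqref{Moser} and Gronwall's lemma,
\begin{equation}\label{Gron}
e^{-|\alpha|K\Theta(t)}\|u^0\|_\varrho\le\|v(t)\|_\varrho\le e^{|\alpha|K\Theta(t)}\|u^0\|_\varrho,\qquad\varrho\in\{r,s\}.
\end{equation}
In particular $v(t)\neq0$. The main task is to show that $\Theta(\zeta)<\infty$.

\subsection{Two critical norms}

Suppose first that $\sigma d>2$, that is $s_c>0$. Fix a smooth $\chi\ge0$ on $\R^d$, supported in the ball of radius $2$ and equal to a positive constant on the unit ball. For $0<\ell\le1$ and $x\in\T^d$ put $\chi_{\ell,x}=\chi((\cdot-x)/\ell)$ and
\[
m_{\ell,x}(u)=\ell^{-s_c}\Big(\int\chi_{\ell,x}|u|^2\Big)^{1/2},\qquad
\|u\|_\cM=\sup_{\ell,x}m_{\ell,x}(u),\qquad
\|u\|_\cB=\sup_{M\ge1}M^{s_c}\|\Pi_Mu\|_0 ,
\]
where $\Pi_M$ projects on the modes with $\langle k\rangle\ge M$. The norm $\|\cdot\|_\cM$ is invariant under translations, and $\|\cdot\|_\cB$ is invariant under $e^{\im tA}$. By covering, the $L^2$-norm of $u$ on any ball of radius $2\ell$ is $\lesssim\ell^{s_c}\|u\|_\cM$.

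For $M\ge1$ let $S_M$ be the Fourier multiplier $\psi(k/M)$, where $\psi$ is smooth, $0\le\psi\le1$, $\psi=1$ on the unit ball and $\psi=0$ outside the ball of radius $2$. It is the convolution with a rescaled Schwartz function. Minkowski's inequality, and a decomposition of the kernel over cubes of diameter $1/M$, give
\begin{equation}\label{SM1}
\|S_Mu\|_\cM+M^{-1}\|\nabla S_Mu\|_\cM\lesssim\|u\|_\cM,\qquad
\|S_Mu\|_{L^\infty}\lesssim M^{1/\sigma}\|u\|_\cM .
\end{equation}
Summing over dyadic frequency blocks gives
\begin{equation}\label{SM2}
\|S_Mu\|_{L^\infty}\lesssim M^{1/\sigma}\|u\|_\cB,\qquad
\|S_Mu\|_r\lesssim M^\nu\|u\|_\cB,\qquad
\|u-S_Mu\|_0\le M^{-s_c}\|u\|_\cB .
\end{equation}
Taking $M=1/\ell$ in \eqref{SM2} we find $m_{\ell,x}(u)\lesssim\|u\|_\cB$. After multiplying $\chi$ by a small constant, we may assume
\begin{equation}\label{order}
\|u\|_\cM\le\|u\|_\cB\le\|u\|_r .
\end{equation}

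\begin{lemma}\label{static}
Let $\sigma d>2$. There is $\delta\in(0,\frac12]$ such that, for all $u\in H^r$,
\begin{align}
\|u\|_{L^\infty}^{2\sigma}&\lesssim\|u\|_\cM^\beta\,\|u\|_r^{2/\nu},\label{sup}\\
\|F(u)\|_\cB&\lesssim\|u\|_\cM^{\beta+\delta}\,\|u\|_\cB^{1-\delta}\,\|u\|_r^{2/\nu}.\label{sublinear}
\end{align}
\end{lemma}

\begin{proof}
Both inequalities are homogeneous, so we assume $\|u\|_\cM=1$. Put $N=\|u\|_r^{1/\nu}$ and $y=\|u\|_\cB$. By \eqref{order}, $N\ge1$ and $y\ge1$. We have $\|u-S_Nu\|_{L^\infty}\lesssim N^{d/2-r}\|u\|_r=N^{1/\sigma}$. With \eqref{SM1} this gives $\|u\|_{L^\infty}^{2\sigma}\lesssim N^2$, which is \eqref{sup}.

For \eqref{sublinear} we must bound $M^{s_c}\|\Pi_MF(u)\|_0$ by $CN^2y^{1-\delta}$ for every $M\ge1$. If $M\ge Ny^{-1/(2\nu)}$, then \eqref{Moser} gives
\[
M^{s_c}\|\Pi_MF(u)\|_0\le M^{-\nu}\|F(u)\|_r\lesssim M^{-\nu}N^{2+\nu}\le N^2y^{1/2}.
\]
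If $M<Ny^{-1/(2\nu)}$, put $\gamma=\frac1{2\nu(2+\nu)}$, $M'=My^\gamma$ and $w=S_{M'}u$. Note that $\|w\|_{L^\infty}\lesssim\|u\|_{L^\infty}$. By \eqref{Moser}, \eqref{SM1} and \eqref{SM2},
\begin{align*}
M^{s_c}\|\Pi_MF(u)\|_0&\le M^{s_c}\|F(u)-F(w)\|_0+M^{-\nu}\|F(w)\|_r\\
&\lesssim N^2(M/M')^{s_c}y+M^{-\nu}(M')^{2+\nu}y
\ \le\ N^2y^{1-\gamma s_c}+N^2y^{1-1/(2\nu)} .
\end{align*}
We take $\delta=\min\{\frac12,\gamma s_c,\frac1{2\nu}\}$.
\end{proof}

The next estimate does not involve the size of the nonlinearity.

\begin{lemma}\label{flux}
Let $\sigma d>2$. For $0\le t'\le t<\zeta$,
\[
\|v(t)\|_\cM^{2/\nu}\le\|v(t')\|_\cM^{2/\nu}+C\int_{t'}^t\|v\|_r^{2/\nu}\df t'' .
\]
\end{lemma}

\begin{proof}
From \eqref{eqv} we obtain
\begin{equation}\label{localmass}
\frac{\df}{\df t}\int\chi_{\ell,x}|v|^2=-2\Im\int\nabla\chi_{\ell,x}\cdot\bar v\nabla v+2\,\Im\alpha\;e^{2\sigma X}\int\chi_{\ell,x}|v|^{2\sigma+2}.
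\end{equation}
The first integral on the right is a continuous quadratic form on $H^{1/2}$. Since $r>\frac12$, the identity is justified by applying $S_M$ to the equation and letting $M\to\infty$. The last term is nonpositive.

Fix a time and write $\mu=\|v\|_\cM$ and $M=C_1(\|v\|_r/\mu)^{1/\nu}$, with $C_1\ge1$. By \eqref{sup},
\[
m_{\ell,x}(v)\lesssim\ell^{1/\sigma}\|v\|_{L^\infty}\lesssim\mu\,(\ell M/C_1)^{1/\sigma}.
\]
We fix $C_1$ so large that $m_{\ell,x}(v)>\mu/2$ forces $\ell M\ge1$.

Suppose $\ell M\ge1$. Put $w=S_Mv$ and $z=v-w$, and split $\bar v\nabla v=\bar v\nabla w+\bar w\nabla z+\bar z\nabla z$. In the second term we integrate by parts to remove the derivative from $z$. By \eqref{SM1}, the first two terms then contribute at most
\[
C(\ell^{-1}M+\ell^{-2})\,\ell^{2s_c}\mu^2\lesssim M^2\ell^{2s_c}\mu^2 .
\]
For the third term, the Fourier coefficients of $\nabla\chi_{\ell,x}$ have $\ell^1$-norm $\lesssim\ell^{-1}$, and $\lesssim\ell^{-3/2}$ with the weight $|k|^{1/2}$. Hence it contributes at most
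\[
C\|z\nabla\chi_{\ell,x}\|_{1/2}\|z\|_{1/2}\lesssim\big(\ell^{-1}\|z\|_{1/2}+\ell^{-3/2}\|z\|_0\big)\|z\|_{1/2}\lesssim M^{2-2r}\|v\|_r^2 .
\]
Since $\ell^{-2s_c}\le M^{2s_c}$, we get $\frac{\df}{\df t}m_{\ell,x}(v)^2\lesssim M^2(\mu^2+M^{-2\nu}\|v\|_r^2)\lesssim M^2\mu^2$. Therefore
\begin{equation}\label{nearmax}
\frac{\df}{\df t}m_{\ell,x}(v)^{2/\nu}\lesssim\|v\|_r^{2/\nu}\qquad\text{whenever }m_{\ell,x}(v)>\tfrac12\|v\|_\cM .
\end{equation}

On a compact time interval, $v$ is uniformly continuous in $\|\cdot\|_\cM$ and $\|v\|_\cM$ is bounded away from zero. So, if $t-t'$ is small enough, any pair $(\ell,x)$ that almost attains the supremum at time $t$ satisfies the condition in \eqref{nearmax} on all of $[t',t]$. Integration gives the claim on short intervals, and we add these inequalities along a partition.
\end{proof}

When $\sigma d\le2$ we let both $\|\cdot\|_\cM$ and $\|\cdot\|_\cB$ denote the $L^2$-norm, and we put $\delta=\frac12$. In all cases we write
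\[
m(t)=\|u(t)\|_\cM\ \le\ y(t)=\|u(t)\|_\cB .
\]

\begin{corollary}
For $0\le t'\le t<\zeta$,
\begin{align}
\df\Theta&\le Cm^\beta\,\df\theta,\label{E1}\\
m(t)^{2/\nu}&\le\big(e^{X(t)-X(t')}m(t')\big)^{2/\nu}+C\int_{t'}^te^{\frac2\nu(X(t)-X(t''))}\,\df\theta(t''),\label{E2}\\
y(t)^\delta&\le\big(e^{X(t)-X(t')}y(t')\big)^\delta+C\int_{t'}^te^{\delta(X(t)-X(t''))}\,m(t'')^{\beta+\delta}\,\df\theta(t'').\label{E3}
\end{align}
\end{corollary}

\begin{proof}
Let $\sigma d>2$. Then \eqref{E1} is \eqref{sup}, and \eqref{E2} is Lemma \ref{flux}. Duhamel's formula and \eqref{sublinear} give
\[
\|v(t)\|_\cB\le\|v(t')\|_\cB+C\int_{t'}^te^{-\delta X}m^{\beta+\delta}\|v\|_\cB^{1-\delta}\,\df\theta ,
\]
and \eqref{E3} follows from the nonlinear Gronwall lemma.

Let $\sigma d\le2$. Then $\|v\|_0$ is nonincreasing, which gives \eqref{E2} and \eqref{E3}. Moreover $\|u\|_{L^\infty}^{2\sigma}\lesssim\|u\|_0^{2\sigma-\sigma d/r}\|u\|_r^{\sigma d/r}$. Since $\sigma d\nu-2r=(\sigma d-2)(r-\frac d2)\le0$, we have $\sigma d/r\le2/\nu$, and \eqref{E1} follows from $\|u\|_0\le\|u\|_r$.
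\end{proof}

\subsection{Two properties of Brownian paths}

For $L\ge1$ and $n\ge2$ put
\[
\Lambda_n=L^{-2}\log n,\qquad\varphi_n(h)=L\,\mathrm{sgn}(h)\log(1+\Lambda_n|h|).
\]
Then $\int_\R\varphi_n'(h)^2\,\df h=2L^2\Lambda_n=2\log n$.

\begin{lemma}\label{BM}
Let $\widetilde W$ be a Brownian motion, $Y(h)=\widetilde W(h)-\frac\kappa2h$, $L\ge1$ and $\epsilon>0$. Almost surely:
\begin{itemize}
\item[(i)] $Y(h)-Y(h')\le\frac3\kappa\log(2+h')+C_\omega$ for all $0\le h'\le h$, with a finite random $C_\omega$;
\item[(ii)] there are infinitely many $n$ such that
\begin{equation}\label{good}
\big|\widetilde W(n^2+h)-\widetilde W(n^2)+\varphi_n(h)\big|\le1+\epsilon|h|\qquad\forall\,h\ge-n^2 .
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
(i) The probability that $\sup_{h\ge n}(Y(h)-Y(n))>\frac2\kappa\log n$ is $n^{-2}$. The oscillation of $Y$ on $[n-1,n]$ has Gaussian tails, so it exceeds $\frac1\kappa\log n$ with summable probability. We conclude by the Borel--Cantelli lemma.

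(ii) Let $E_n$ be the event that the inequality in \eqref{good} holds for $|h|\le n/2$. These events depend on increments over disjoint intervals, so they are independent. A two-sided Brownian motion stays below $1+\epsilon|h|$ in modulus for all $h$ with some probability $c_\epsilon>0$. This constraint is symmetric under a change of sign. Hence the Cameron--Martin formula and Jensen's inequality give
\[
\Prob(E_n)\ge c_\epsilon\exp\Big(-\frac12\int_\R\varphi_n'(h)^2\df h\Big)=\frac{c_\epsilon}n .
\]
By the second Borel--Cantelli lemma, infinitely many $E_n$ occur.

For large $n$ we have $|\varphi_n(h)|\le\epsilon|h|/2$ when $|h|\ge n/2$. The probability that $|\widetilde W(n^2+h)-\widetilde W(n^2)|>\epsilon|h|/2$ for some such $h\ge -n^2$ is at most $4e^{-\epsilon^2n/16}$, which is summable. So \eqref{good} holds in this range for all large $n$.
\end{proof}

\subsection{The a priori estimate}

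By the Dambis--Dubins--Schwarz theorem \cite[Chapter V]{RY}, on an extension of the probability space there is a Brownian motion $\widetilde W$ with $\int_0^t\Re f(u)\,\df W=\widetilde W(\tau(t))$ for $t<\zeta$. Since $\Re(f^2)=\kappa[\Re f]^2+D$,
\begin{equation}\label{XY}
X(t)=Y(\tau(t))-\frac12\int_0^tD(u)\,\df t',
\end{equation}
with $Y$ as in Lemma \ref{BM}.

\begin{proposition}\label{key}
There is $C_0=C_0(d,\sigma,r,\alpha,\kappa)$ such that, under (A1)--(A3), $\Theta(\zeta)<\infty$ almost surely on $\{\zeta<\infty\}$. Under (A3'), $\Theta(\zeta)<\infty$ almost surely.
\end{proposition}

\begin{proof}
We put
\[
p=1+\beta\Big(\frac3\kappa+\frac\nu2\Big),\qquad\epsilon=\frac{\kappa\delta}{12(\beta+\delta)},\qquad C_0=12pL^3 .
\]
The number $L\ge1$ is fixed in Step 4. It will satisfy $L\ge\nu$, $\beta L\ge2$ and $\delta L\ge2+\frac\nu2(\beta+\delta)$. No constant $C$ below depends on $L$ or $n$.

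Write $N=\|u\|_r^{1/\nu}$. If $C_0\Psi(N)\ge2B$, then (A3) gives $[\Re f]^2\ge\frac12C_0\Psi(N)$. Otherwise $N$ is bounded. Hence there are $B_1,B_2\ge0$ such that
\begin{equation}\label{hyp}
D(u)\ge-B_2,\qquad N^2\le\Big(\frac2{C_0}\log\log(e^e+N)+B_1\Big)[\Re f(u)]^2+B_2 ,
\end{equation}
and under (A3') we can take $B_2=0$. We argue pathwise, on the event where $B_2\zeta<\infty$ (with $0\cdot\infty=0$) and the conclusions of Lemma \ref{BM} hold. Finite quantities that depend on the path are denoted by $C_\omega$.

\smallskip
\textbf{Step 1. A rough bound.} Let $P=2+\tau+\theta$. By \eqref{XY} and Lemma \ref{BM}(i), $e^{X(t)-X(t')}\le C_\omega P(t)^{3/\kappa}$ for $t'\le t$. Then \eqref{E2}, \eqref{E1} and \eqref{Gron} give in turn
\[
m\le C_\omega P^{3/\kappa+\nu/2},\qquad\Theta\le C_\omega P^p,\qquad\log\log(e^e+N)\le p\log P+C_\omega .
\]
We insert the last bound in \eqref{hyp} and integrate. As $P$ is nondecreasing, we get $P\le C_\omega(2+\tau)\log P$, and so $P\le C_\omega(2+\tau)^2$. If $\tau(\zeta)<\infty$, this proves $\Theta(\zeta)<\infty$.

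From now on $\tau(\zeta)=\infty$. By the bounds just found and the choice of $C_0$, there is $t_1<\zeta$ such that
\begin{equation}\label{clock0}
\df\theta\le\frac{\log\tau}{2L^3}\,\df\tau+B_2\,\df t\quad\text{on }[t_1,\zeta),\qquad B_2(\zeta-t_1)\le\frac1L .
\end{equation}

\smallskip
\textbf{Step 2. A favourable time.} Choose $n\ge2$ satisfying \eqref{good}, so large that $n^2>\tau(t_1)$ and $y(t_1)\le e^{\epsilon(n^2-\tau(t_1))}$. Choose $t_0\in(t_1,\zeta)$ with $\tau(t_0)=n^2$, and put
\[
h(t)=\tau(t)-n^2,\qquad G(t)=1+\Lambda_n|h(t)| .
\]
Since $\log(n^2+h)\le2(1+h_+)\log n$, \eqref{clock0} gives
\begin{equation}\label{clock}
\df\theta\le L^{-1}\Lambda_n(1+h_+)\,\df h+B_2\,\df t\quad\text{on }[t_1,\zeta).
\end{equation}
For $t_1\le t'\le t\le t_0$ we have $G(t')\ge G(t)$, so \eqref{clock} yields
\begin{equation}\label{Gint}
\int_{t_1}^tG(t')^{-2}\,\df\theta(t')\le\frac2{L\,G(t)}\qquad(t_1\le t\le t_0).
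\end{equation}
By \eqref{XY}, \eqref{good} and $\epsilon\le\kappa/4$,
\begin{align}
X(t)-X(t')&\le3+2\epsilon|h(t)|-\frac\kappa4\big(|h(t')|-|h(t)|\big)+L\log\frac{G(t)}{G(t')}&&(t_1\le t'\le t\le t_0),\label{past}\\
X(t)-X(t_0)&\le3-\frac\kappa4h(t)-L\log G(t)&&(t_0\le t<\zeta).\label{future}
\end{align}

\smallskip
\textbf{Step 3. Before $t_0$.} Let $t\in[t_1,t_0]$. By \eqref{past} and the choice of $n$,
\[
e^{X(t)-X(t_1)}y(t_1)\le e^{3+3\epsilon|h(t)|}.
\]
We use \eqref{E2} with $t'=t_1$, together with \eqref{past}, \eqref{Gint} and $2L/\nu\ge2$. This gives
\[
m(t)\le Ce^{3\epsilon|h(t)|}G(t)^{\nu/2}.
\]
Next we use \eqref{E3} on $[t_1,t_0]$, and \eqref{past} with $t=t_0$:
\[
y(t_0)^\delta\le e^{3\delta}+C\int_{t_1}^{t_0}e^{(3\epsilon(\beta+\delta)-\delta\kappa/4)|h|}\,G^{\frac\nu2(\beta+\delta)-\delta L}\,\df\theta
\le e^{3\delta}+C\int_{t_1}^{t_0}G^{-2}\,\df\theta .
\]
By \eqref{Gint}, $y(t_0)\le C_2$. The constant $C_2$ is deterministic and does not depend on $L$.

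\smallskip
\textbf{Step 4. After $t_0$.} By \eqref{future}, \eqref{clock} and $\beta L\ge2$,
\[
J:=\int_{t_0}^\zeta e^{\beta(X-X(t_0))}\df\theta\le\frac CL\int_0^\infty\frac{e^{-\beta\kappa h/4}(1+h)\Lambda_n}{(1+\Lambda_nh)^2}\,\df h+\frac CL\le\frac{C}L .
\]
Put $\tilde y=e^{X(t_0)-X}y$. From \eqref{E3} and $m\le y$,
\[
\tilde y(t)^\delta\le C_2^\delta+C\int_{t_0}^te^{\beta(X-X(t_0))}\,\tilde y^{\beta+\delta}\,\df\theta,\qquad t_0\le t<\zeta .
\]
We now fix $L$ so large that the bound on $J$ implies $C(2C_2)^{\beta+\delta}J<(2^\delta-1)C_2^\delta$. By continuity, $\tilde y<2C_2$ on $[t_0,\zeta)$. Finally \eqref{E1} gives $\Theta(\zeta)-\Theta(t_0)\le C(2C_2)^\beta J<\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
On $\{\zeta<\infty\}$ we have $X\le\sup Y+B_2\zeta<\infty$ by \eqref{XY}, and $\Theta(\zeta)<\infty$ by Proposition \ref{key}. By \eqref{Gron}, $\|u\|_s=e^X\|v\|_s$ is then bounded on $[0,\zeta)$. So this event has probability zero.
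\end{proof}

\section{Ergodic results}\label{S4}

\begin{proof}[Proof of Theorem \ref{T2}]
We have $\zeta=\infty$ and $\Theta(\infty)<\infty$. By \eqref{Gron}, the norms $\|v\|_r$ and $\|v\|_s$ stay between positive random constants.

Suppose that $\tau(\infty)<\infty$. Since $0\le D\le[\Re f]^2$, \eqref{XY} shows that $X$ is bounded. Then $\|u\|_r$ is bounded away from zero, and by (A3') so is $[\Re f(u)]^2$. This contradicts $\tau(\infty)<\infty$. Hence $\tau(\infty)=\infty$ and $Y(\tau(t))\to-\infty$. By \eqref{XY},
\[
\|u(t)\|_s\le C_\omega\exp\Big(Y(\tau(t))-\frac t2\inf D\Big),
\]
which gives the convergence to zero and the rate.

The measure $\delta_0$ is invariant because $u=0$ is a solution. Let $\mu$ be any invariant probability measure and $g\in C_b(H^s)$. By dominated convergence,
\[
\int g\,\df\mu=\int\mathbb E\,g(u(t;u^0))\,\mu(\df u^0)\longrightarrow g(0)\qquad\text{as }t\to\infty .
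\]
Hence $\mu=\delta_0$.
\end{proof}

\begin{remark}
By \eqref{eqv} and \eqref{Moser}, the derivative of $e^{-\im tA}v(t)$ is integrable in $H^s$. So the rescaled solution scatters: almost surely there is $v_+\in H^s$ with $\|e^{-Z(t)}u(t)-e^{\im tA}v_+\|_s\to0$.
\end{remark}

\section{Blow-up for weaker noise}\label{S5}

From now on $d=1$ and $\alpha=1$, and constants may depend on $\sigma$ and $r$. We consider
\begin{equation}\label{eq1d}
\partial_tv=-\im\partial_x^2v-\im e^{2\sigma X(t)}F(v)
\end{equation}
on $\R$ and on the circles $\T_R=\R/2\pi R\mathbb Z$. The energy is $E(v)=\frac12\|\partial_xv\|_{L^2}^2-\frac1{2\sigma+2}\|v\|_{L^{2\sigma+2}}^{2\sigma+2}$.

\subsection{A stable self-similar profile}

We use the following result, in which $[h]$ denotes the norm of $h$ in $\dot H^\rho(\R)$.

\begin{theorem}[Bahri--Martel--Rapha\"el, Li]\label{Li}
There is $\sigma_*\in(2,4)$ such that for each $\sigma\in(2,\sigma_*)$ there are $\rho\in(s_c,\frac14)$, constants $T_*,\varepsilon_*,C_*>0$, and a smooth even function $Q\ne0$ in $\dot H^\rho\cap\dot H^1\cap L^\infty(\R)$ with the following property. Let $V_0\in H^1(\R)$ be even, with $[V_0-Q]\le\varepsilon_*$. Then the solution $V$ of \eqref{eq1d} with $X=0$ and datum $V_0$ blows up at a time $T\in[T_*/2,2T_*]$. With $\lambda(t)=\sqrt{(T-t)/T_*}$,
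\[
\min_{\vartheta\in\R}\big[\lambda(t)^{1/\sigma}V(t,\lambda(t)\,\cdot)-e^{\im\vartheta}Q\big]\le C_*\lambda(t)^{\rho-s_c},\qquad0\le t<T .
\]
\end{theorem}

Up to complex conjugation, this is \cite[Theorem 1.4]{Li1} for the profile of \cite{BMR}. The spectral assumption of that theorem is proved in \cite{Li2,Li3}. Li's statement covers all data in a ball of $\dot H^\rho$ and contains a centre $x_0$. For even data $x_0=0$, since otherwise the rescaled solution would be close to two translates of $Q$ that move apart. The $H^1$-regularity persists up to $T$ by energy conservation and (F4) below.

Let $q=2/(1-2\rho)$, so that $\sigma<q<4$. We need four standard facts.
\begin{itemize}
\item[(F1)] $\|h\|_{L^q}\lesssim[h]$, by the Sobolev embedding.
\item[(F2)] $[\one_Ih]\lesssim[h]$ uniformly over intervals $I$, since $\rho<\frac12$ (see \cite{Str}). By averaging, $[\chi h]\lesssim[h]$ uniformly over even $\chi$ with values in $[0,1]$ that are nonincreasing on $\R_+$. By density, $[(1-\chi)Q]\to0$ as the interval where $\chi=1$ exhausts $\R$.
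\item[(F3)] $[F(h)]\lesssim\|h\|_{L^\infty}^{2\sigma}[h]$, by the expression of $[h]$ through finite differences.
\item[(F4)] On $\R$, and on $\T_R$ uniformly in $R\ge1$, $\|h\|_{L^\infty}^{1+q/2}\lesssim\|h\|_{L^q}^{q/2}(\|h'\|_{L^2}+\|h\|_{L^q})$. Hence upper bounds for $\|h\|_{L^q}$ and $E(h)$ give bounds for $\|h'\|_{L^2}$ and $\|h\|_{L^\infty}$. Indeed, $\int|h|^{2\sigma+2}$ is then controlled by the power $\frac{2\sigma+2-q}{1+q/2}<2$ of $1+\|h'\|_{L^2}$.
\end{itemize}

Put $I_R=[-\pi R,\pi R]$ and $E_0=1+\|Q'\|_{L^2}^2$. For $\varepsilon_1\in(0,1)$ define
\[
\cU_R=\Big\{w\in H^1(\T_R):\ w\text{ is even},\ \ \min_\vartheta\big[\one_{I_R}w-e^{\im\vartheta}Q\big]\le\varepsilon_1,\ \ E(w)\le E_0\Big\}.
\]
This set is closed in $H^1(\T_R)$ and invariant under multiplication by a phase. For large $R$ it contains a smooth function, namely $Q$ cut off at scale $R$. We take $\varepsilon_1$ so small that $\|w\|_{L^q}\ge\frac12\|Q\|_{L^q}$ on $\cU_R$.

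The next lemma, proved in Appendix \ref{app}, says that the collapse advances by one scale under any perturbation $X$ of a fixed small size.

\begin{lemma}\label{step}
There are $\varepsilon_1,\lambda\in(0,\frac12)$ and $\eta,R_0,C_3>0$ with the following property. For $R\ge R_0$ and $w\in\cU_R$ there is $t_1\in(0,2T_*]$ such that, if $t_*\le t_1$, $X$ is continuous with $|X|\le\eta$ on $[0,t_*]$, and $v\in C([0,t_*];H^1(\T_R))$ solves \eqref{eq1d} with $v(0)=w$, then
\begin{equation}\label{stepbound}
[\one_{I_R}v(t)]+\|\partial_xv(t)\|_{L^2}+\|v(t)\|_{L^\infty}\le C_3\qquad\text{on }[0,t_*].
\end{equation}
If $t_*=t_1$, then moreover $e^{X(t_1)}\lambda^{1/\sigma}v(t_1,\lambda\,\cdot)\in\cU_{R/\lambda}$.
\end{lemma}

\subsection{Blow-up with high probability}

\begin{proof}[Proof of Theorem \ref{T3}]
Let $R\ge R_0$ be large and put $R_j=R\lambda^{-j}$. Let $\mathcal V_j$ be the set of $u\in H^1(\T)$ such that $R_j^{-1/\sigma}u(\cdot/R_j)\in\cU_{R_j}$. Take a smooth $u^0\in\mathcal V_0$, and let $Z$ and $X$ be as in \eqref{Z}.

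We define stopping times, starting from $T_0=0$. Suppose $T_j<\zeta$ and $u(T_j)\in\mathcal V_j$. Let $T_{j+1}$ be the first time $t\ge T_j$ at which $u(t)\in\mathcal V_{j+1}$ or $|X(t)-X(T_j)|=\eta$. We say that step $j$ fails if $u(T_{j+1})\notin\mathcal V_{j+1}$, and in that case we stop.

The function $e^{Z(T_j)-Z(t)}u(t)$, rescaled by $R_j$ in space and by $R_j^2$ in time, solves \eqref{eq1d} on $\T_{R_j}$ with $X-X(T_j)$ in place of $X$. Lemma \ref{step} therefore applies pathwise. It shows that $T_{j+1}<\zeta$ and $T_{j+1}-T_j\le2T_*R_j^{-2}$. Undoing the scaling in \eqref{stepbound}, we have on $[T_j,T_{j+1}]$
\[
\|u\|_{L^\infty}\lesssim R_j^{1/\sigma},\qquad\|u\|_\rho\lesssim R_j^{\rho-s_c},\qquad\|u\|_1\lesssim R_j^{1-s_c}.
\]
Here we used $\|u\|_\rho\lesssim[\one_{[-\pi,\pi]}u]$, which follows from (F1) and the expression of both norms through finite differences. By interpolation, $\|u\|_r^{1/\nu}\lesssim R_j$. So \eqref{weak} gives, for $R$ large depending on $B$ and $c_0$,
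\[
\int_{T_j}^{T_{j+1}}|f(u)|^2\df t\le\epsilon_j:=\frac{C_4c_0}{\log\log R_j}\le\eta ,
\]
where $C_4$ depends only on $\sigma$ and $r$.

The drift of $X$ on $[T_j,T_{j+1}]$ is thus at most $\eta/2$ in modulus. If step $j$ fails, the martingale $\int\Re f(u)\,\df W$ moves by at least $\eta/2$, while its quadratic variation grows by at most $\epsilon_j$. We choose $c_0=\eta^2/(16C_4)$. By the exponential martingale inequality, the probability that step $j$ is reached and fails is at most
\[
2\exp\Big(-\frac{\eta^2}{8\epsilon_j}\Big)=\frac2{(\log R+j\log\frac1\lambda)^2}.
\]
For large $R$ the sum of these probabilities is less than $\varepsilon$, and also $\sum_j2T_*R_j^{-2}<\varepsilon$. If no step fails, then $\sup_jT_j<\varepsilon$ and $\|u(T_j)\|_{L^q}\ge\frac12R_j^{1/\sigma-1/q}\|Q\|_{L^q}\to\infty$. Hence $\zeta<\varepsilon$ on this event.
\end{proof}

\appendix
\section{A technical lemma}\label{app}

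We prove Lemma \ref{step}. The constants are chosen in the order $\varepsilon_1$, $\lambda$, $\eta$, $R_0$. Constants $C$ depend on none of them, while $C_\lambda$ may depend on $\lambda$. The symbol $o(1)$ refers to $R\to\infty$ with $\lambda$ fixed, uniformly in $w$ and $X$. After a change of phase, $[\one_{I_R}w-Q]\le\varepsilon_1$. By (F1) and (F4),
\[
\|w\|_{L^q}+\|w'\|_{L^2}+\|w\|_{L^\infty}\le C .
\]

\smallskip
\textbf{Step 1. Cutting the circle.} Let $\ell=\sqrt R$. The interval $[R,2R]$ contains at least $\sqrt R/4$ disjoint intervals of length $3\ell$. On one of them, say $J=[a-\ell,a+2\ell]$, we have $\int_J|w|^q\lesssim R^{-1/2}$. By H\"older's inequality,
\begin{equation}\label{gap}
\|w\|_{L^2(J)}\lesssim\ell^\rho R^{-1/(2q)}=R^{\rho-1/4}=o(1).
\end{equation}
Take $\chi_1$ smooth, even and nonincreasing on $\R_+$, equal to $1$ on $[0,a]$ and to $0$ on $[a+\ell,\infty)$, with $|\chi_1'|\lesssim\ell^{-1}$ and $|\chi_1''|\lesssim\ell^{-2}$. Put
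\[
\chi_2=\one_{[0,2\pi R]}\big(1-\chi_1-\chi_1(\cdot-2\pi R)\big).
\]
Regard $v$ as a periodic function on $\R$, and let $z_i=\chi_iv\in H^1(\R)$. Then
\begin{equation}\label{glue}
\one_{I_R}v=z_1+\one_{[0,\pi R]}z_2+(\one_{[\pi R,2\pi R]}z_2)(\cdot+2\pi R).
\end{equation}
By (F2), $[z_1(0)-Q]+[z_2(0)]\le C\varepsilon_1+o(1)$. Also $\|\partial_xz_i(0)\|_{L^2}\le C$.

\smallskip
\textbf{Step 2. Reference solutions.} Let $V_i$ solve \eqref{eq1d} on $\R$ with $X=0$ and $V_i(0)=z_i(0)$.

By (F3) and Gronwall's lemma, $[V_2]$ and $\|\partial_xV_2\|_{L^2}$ grow at most by the factor $\exp(C\int_0^t\|V_2\|_{L^\infty}^{2\sigma})$. As long as this integral is at most $1$, (F1) and (F4) give $\|V_2\|_{L^\infty}\le C(\varepsilon_1+o(1))^{q/(q+2)}$. We fix $\varepsilon_1$ so small that, for large $R$, the integral stays below $\frac12$ on $[0,2T_*]$ and $[z_1(0)-Q]\le\varepsilon_*$. Then $[V_2]\le C$ on $[0,2T_*]$.

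Theorem \ref{Li} applies to $V_1$. Define $t_1$ by $\sqrt{(T-t_1)/T_*}=\lambda$. On $[0,t_1]$ we have $[V_1]\le C_\lambda$. By energy conservation and (F4), there is $C_5=C_5(\lambda)$ such that
\[
\|V_i\|_{L^q}+\|V_i\|_{L^\infty}+\|\partial_xV_i\|_{L^2}\le C_5\qquad\text{on }[0,t_1],\quad i=1,2 .
\]

\smallskip
\textbf{Step 3. Comparison.} Let $\eta\le1$. Suppose $\|v\|_{L^\infty}\le2C_5+1$ on $[0,t]$, for some $t\le t_*$. Gronwall's lemma gives $\|\partial_xv\|_{L^2}\le C_\lambda$ there.

Let $\tilde\chi$ be an even cut-off on $\T_R$, equal to $1$ on $\mathcal Z=\{a\le|x|\le a+\ell\}$ and supported in $J\cup(-J)$, with $|\tilde\chi'|\lesssim\ell^{-1}$. As in \eqref{localmass},
\[
\frac\df{\df t}\|\tilde\chi v\|_{L^2}^2\lesssim\ell^{-1}\|\tilde\chi v\|_{L^2}\|\partial_xv\|_{L^2}.
\]
With \eqref{gap} and the evenness of $w$, this gives $\|v\|_{L^2(\mathcal Z)}=o(1)$ on $[0,t]$.

The function $z_i$ solves \eqref{eq1d} on $\R$ with the additional term
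\[
\im(2\chi_i'\partial_xv+\chi_i''v)-\im e^{2\sigma X}(\chi_i-\chi_i^{2\sigma+1})F(v).
\]
This term is supported in $\mathcal Z$ modulo the period, so its $L^2$-norm is $o(1)$. Moreover $\|(e^{2\sigma X}-1)F(V_i)\|_{L^2}\le C_\lambda\eta$. Duhamel's formula and Gronwall's lemma in $L^2(\R)$ give
\[
\|z_i-V_i\|_{L^2}\le C_\lambda\eta+o(1).
\]
We also have $\|\partial_x(z_i-V_i)\|_{L^2}\le C_\lambda$. By interpolation, for small $\eta$ and large $R$,
\[
\|z_i-V_i\|_{L^\infty}\le\tfrac14,\qquad[z_i-V_i]\le1 .
\]
Hence $\|v\|_{L^\infty}\le2C_5+\frac12$ on $[0,t]$. By continuity, all these bounds hold on $[0,t_*]$. From \eqref{glue} and (F2) we obtain
\begin{equation}\label{close}
[\one_{I_R}v-V_1]\le C\qquad\text{on }[0,t_*],
\end{equation}
with $C$ independent of $\lambda$. This proves \eqref{stepbound}.

\smallskip
\textbf{Step 4. Rescaling.} Let $t_*=t_1$. The map $h\mapsto\lambda^{1/\sigma}h(\lambda\,\cdot)$ multiplies $[h]$ by $\lambda^{\rho-s_c}$ and $E(h)$ by $\lambda^{2-2s_c}$. Put $\tilde w=\lambda^{1/\sigma}v(t_1,\lambda\,\cdot)$, which is even. By \eqref{close} and Theorem \ref{Li},
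\[
\min_\vartheta\big[\one_{I_{R/\lambda}}\tilde w-e^{\im\vartheta}Q\big]\le(C+C_*)\lambda^{\rho-s_c}.
\]
We fix $\lambda$ so small that the right-hand side is at most $\varepsilon_1/2$ and $\lambda^{2-2s_c}\le\frac12$. Multiplication by $e^{X(t_1)}$ adds at most $C\eta$ to this distance, and $C\eta\le\varepsilon_1/2$ for small $\eta$.

For the energy, \eqref{eq1d} gives
\[
\frac\df{\df t}E(v)=(e^{2\sigma X}-1)\,\Im\int\overline{\partial_xv}\;\partial_xF(v).
\]
By \eqref{stepbound}, $E(e^{X(t_1)}v(t_1))\le E_0+C_\lambda\eta\le2E_0$ for small $\eta$. So $E(e^{X(t_1)}\tilde w)\le E_0$, and $e^{X(t_1)}\tilde w\in\cU_{R/\lambda}$. \qed

\end{document}
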